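\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mi}{{\rm Mi}}
\newcommand{\Ma}{{\rm Ma}}

\begin{document}
\title[Pathwise LDP for all the cluster sizes]{A pathwise large-deviations principle for all the cluster sizes of the Erd\H{o}s--R\'enyi and Marcus--Lushnikov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Marcus--Lushnikov coagulation process with total mass $N$ and rates $K(k,l)/N$. For $K(k,l)=kl$ it describes the component sizes of the growing Erd\H{o}s--R\'enyi graph. We prove a large-deviations principle for the joint trajectory of the microscopic and macroscopic cluster sizes, on any bounded time interval and from any convergent sequence of initial configurations. The kernel is of order at most $kl$, polynomially bounded from below and regular at infinity. The upper and lower bounds match at every path, before and after gelation. The rate function consists of an entropy of fluxes and an explicit cost for keeping large clusters apart. The proof of the lower bound counts histories and needs no uniqueness theorem for a limiting equation.
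\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the large deviations of the cluster sizes in a mean-field coagulation process, as functions of time. The basic example is the Erd\H{o}s--R\'enyi process, in which each edge of the complete graph on $N$ vertices appears at rate $1/N$. Andreis, K\"onig and Patterson \cite{AKP21} proved a large-deviations principle (LDP) for all the component sizes of this graph at one fixed time. In \cite[Section 1.5]{AKP21} they asked for a pathwise version, and pointed out that it requires arbitrary initial configurations.

We prove this pathwise LDP, for the Erd\H{o}s--R\'enyi process and for a large class of other coagulation kernels. It follows the densities of the finite clusters and the size of every giant cluster through gelation. The earlier pathwise results for gelling kernels either condition on the absence of large clusters \cite{AKLP24} or give bounds that are not known to match \cite{SS26}.

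Section \ref{s:model} introduces the model, Section \ref{s:ldp} states the LDP, Section \ref{s:cons} draws consequences, and Section \ref{s:lit} discusses the literature.

\subsection{Micro- and macroscopic trajectories}\label{s:model}

A \emph{configuration} is a partition of $\{1,\dots,N\}$ into \emph{clusters}, whose sizes we write as $S_1\ge S_2\ge\cdots$. In the \emph{Marcus--Lushnikov process} with symmetric kernel $K$, each pair of clusters with sizes $k$ and $l$ merges at rate $K(k,l)/N$. We use the following assumptions.
\begin{itemize}
\item[(K1)] There are $C,p>0$ such that $C^{-1}(k+l)^{-p}\le K(k,l)\le Ckl$ for all $k,l\in\N$.
\item[(K2)] The limit $K_\infty(k)=\lim_{l\to\infty}K(k,l)/l$ exists for each $k$.
\item[(K3)] There is a continuous $h\colon[0,\infty]\to[0,\infty)$ such that $\frac{K(k,l)}{kl}-h(\frac kl)\to0$ as $k\wedge l\to\infty$.
\end{itemize}
Then $h(r)=h(1/r)\le C$. The assumptions hold for every continuous positive kernel on $(0,\infty)^2$ that is homogeneous of some degree $\gamma\le2$, provided that $K(1,r)/r$ has a finite limit and $K(1,r)$ decays at most polynomially as $r\to\infty$. In that case $h=0$ if $\gamma<2$, and $h(r)=K(1,r)/r$ if $\gamma=2$. This covers the constant, additive, multiplicative and Brownian kernels, and $k^al^b+k^bl^a$ for all $a,b\le1$.

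As in \cite{AKP21}, we describe a configuration by the two sequences
\[
\Mi=\Big(\tfrac1N\#\{i\colon S_i=k\}\Big)_{k\in\N}\qquad\text{and}\qquad\Ma=\big(S_i/N\big)_{i\in\N},
\]
the second completed with zeros. The pair lies in the set $\mathcal Z$ of all $(\lambda,\alpha)$ with $\lambda_k\ge0$, $\alpha_1\ge\alpha_2\ge\dots\ge0$, and
\[
c_\lambda:=\sum_kk\lambda_k\le1,\qquad c_\alpha:=\sum_i\alpha_i\le1.
\]
With coordinatewise convergence, $\mathcal Z$ is compact. For configurations $x_N$ of mass $N$, we write $x_N\to(\lambda,\alpha)$ if their pairs $(\Mi,\Ma)$ converge to $(\lambda,\alpha)$. The \emph{mesoscopic mass} $m=1-c_\lambda-c_\alpha$ of such a limit is nonnegative.

Giant clusters may grow and merge, but they cannot split. We therefore write $\alpha\preceq\alpha'$ if there is a map $\pi\colon\N\to\N$, called a \emph{witness}, such that
\[
\sum_{i\colon\pi(i)=j}\alpha_i\le\alpha'_j\qquad\text{for all }j.
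\]
Fix $T>0$. Let $\Omega$ be the set of paths $\omega=(\lambda,\alpha)\colon[0,T]\to\mathcal Z$ such that $\alpha(s)\preceq\alpha(t)$ for $s\le t$ and $c^R(t):=\sum_{k\le R}k\lambda_k(t)$ is non-increasing for each $R$. We give $\Omega$ the topology of pointwise convergence and the $\sigma$-field generated by the evaluations. The object of our study is the random element
\[
Z^N=(\Mi(t),\Ma(t))_{t\in[0,T]}\in\Omega .
\]
Each $\alpha_i$ has bounded variation (Lemma \ref{l:space}). We write $\dot\alpha_i$ for its derivative, which exists almost everywhere and disregards jumps and singular growth.

\subsection{Our results: the large-deviations principle}\label{s:ldp}

Let $\omega\in\Omega$ satisfy $m(t)\ge0$ for all $t$. A \emph{flux} $F=(J,A)$ for $\omega$ consists of nonnegative measurable functions $J_{k,l}$ $(1\le k\le l)$ and $A_{k,i}$ $(k\ge1,\ i\ge0)$ on $[0,T]$, whose sum $|F|$ is integrable, such that
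\begin{align}
\lambda_k(t)&=\lambda_k(0)+\int_0^t\Big[\sum_{l\le l'}J_{l,l'}\big(\1_{l+l'=k}-\1_{l=k}-\1_{l'=k}\big)-\sum_{i\ge0}A_{k,i}\Big]\d u&&\text{for all }k,t,\label{e:cont}\\
\sum_kkA_{k,i}&\le\dot\alpha_i\quad\text{almost everywhere}&&\text{for all }i\ge1.\label{e:grow}
\end{align}
Here $J_{k,l}$ counts the mergers of two finite clusters. The flux $A_{k,i}$ counts the $k$-clusters that are absorbed by the $i$-th giant if $i\ge1$, and by mesoscopic clusters if $i=0$. The unperturbed values are
\[
\bar J_{k,l}=\frac{K(k,l)\lambda_k\lambda_l}{1+\1_{k=l}},\qquad \bar A_{k,0}=K_\infty(k)\lambda_km,\qquad\bar A_{k,i}=K_\infty(k)\lambda_k\alpha_i\quad(i\ge1).
\]
Put $H(x|y)=x\log\frac xy-x+y$, with $H(0|y)=y$ and $H(x|0)=\infty$ for $x>0$. Further, put
\begin{equation}\label{e:G}
G(\alpha,m)=\sum_{i<j}\alpha_i\alpha_j\,h\Big(\frac{\alpha_i}{\alpha_j}\Big)+h(0)\,m\,c_\alpha+\frac{h_*}2m^2,\qquad h_*=\inf_\theta\iint h\Big(\frac r{r'}\Big)\theta(\d r)\theta(\d r'),
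\end{equation}
where $\theta$ ranges over the finitely supported probability measures on $(0,\infty)$, and terms with $\alpha_i\alpha_j=0$ are zero. The \emph{cost} of a flux is
\[
\mathcal C(\omega,F)=\int_0^T\Big[\sum_{k\le l}H(J_{k,l}|\bar J_{k,l})+\sum_{k\ge1,\,i\ge0}H(A_{k,i}|\bar A_{k,i})+G(\alpha,m)\Big]\d t .
\]

\begin{theorem}[Pathwise LDP]\label{t:main}
Assume {\rm(K1)--(K3)}, and start the process from configurations $x_N\to z_0\in\mathcal Z$. Then $Z^N$ satisfies an LDP in $\Omega$ with speed $N$ and good rate function
\[
I(\omega)=\begin{cases}\min\{\mathcal C(\omega,F)\colon F\text{ is a flux for }\omega\}&\text{if }\omega(0)=z_0\text{ and }m\ge0,\\ \infty&\text{otherwise,}\end{cases}
\]
where $\min\emptyset=\infty$. That is, for every measurable $E\subset\Omega$,
\[
-\inf_{E^\circ}I\le\liminf_{N\to\infty}\frac1N\log\P(Z^N\in E)\le\limsup_{N\to\infty}\frac1N\log\P(Z^N\in E)\le-\inf_{\overline E}I .
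\]
The same holds in the finer topology in which each $\lambda_k$ converges uniformly on $[0,T]$.
\end{theorem}

The proof is in Section \ref{s:proof}. Let us comment on the rate function. Mergers of two large clusters are too few to carry any entropy, so they can be made to happen for free. Preventing them has a price, which is $G$. The mesoscopic clusters may distribute their sizes so as to interact as little as possible, and this produces $h_*$. Condition \eqref{e:grow} is an inequality because a giant must grow by the finite clusters that it absorbs, and may take up mesoscopic mass in addition. Finally, \eqref{e:cont} does not prevent mass from escaping through larger and larger finite sizes. The theorem covers such paths, also for kernels that typically do not gel.

\subsection{Our results: random graphs and the Flory equation}\label{s:cons}

\begin{cor}[The Erd\H{o}s--R\'enyi process]\label{c:ER}
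Start from graphs on $N$ vertices whose component configurations converge to $z_0$, and add each missing edge at rate $1/N$. The component sizes satisfy Theorem \ref{t:main} with
\[
K(k,l)=kl,\qquad K_\infty(k)=k,\qquad G=\frac12\Big((1-c_\lambda)^2-\sum_i\alpha_i^2\Big).
\]
If $t_N\to T$, then the pair $(\Mi,\Ma)$ of $\mathcal G(N,t_N/N)$ satisfies an LDP with rate function $z\mapsto\inf\{I(\omega)\colon\omega(T)=z\}$, where $I$ corresponds to $z_0=(\delta_1,0)$.
\end{cor}

The last statement is the LDP of \cite[Theorem 1.1]{AKP21}. Since rate functions are unique, the closed formula given there is the value of this infimum.

For the microscopic part alone, (K3) is not needed.

\begin{cor}[LDP for the microscopic trajectory]\label{c:Mi}
Assume only {\rm(K1)} and {\rm(K2)}, and let $x_N\to(\lambda^0,\alpha^0)$. Then $(\Mi(t))_{t\in[0,T]}$ satisfies an LDP, for uniform convergence of each coordinate, with speed $N$ and good rate function
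\[
\mathcal I_{\Mi}(\lambda)=\inf\int_0^T\Big[\sum_{k\le l}H(J_{k,l}|\bar J_{k,l})+\sum_kH\big(A_k\big|K_\infty(k)\lambda_k(1-c_\lambda)\big)\Big]\d t
\]
if $\lambda(0)=\lambda^0$, and $\infty$ otherwise. The infimum is over all $J_{k,l},A_k\ge0$ with integrable sum that satisfy \eqref{e:cont} with $A_k$ in place of $\sum_iA_{k,i}$. The zeros of $\mathcal I_\Mi$ are exactly the solutions, started from $\lambda^0$, of the Flory equation
\begin{equation}\label{e:flory}
\dot\lambda_k=\frac12\sum_{l<k}K(l,k-l)\lambda_l\lambda_{k-l}-\lambda_k\sum_lK(k,l)\lambda_l-K_\infty(k)\lambda_k(1-c_\lambda).
\end{equation}
\end{cor}

In particular, the microscopic trajectory lies outside a given neighbourhood of the set of solutions only with exponentially small probability.

In Theorem \ref{t:main}, on the other hand, (K3) cannot be dropped. Let $K(k,l)=kl\,\kappa(k\wedge l)$, where $\kappa$ is $1$ on odd and $2$ on even numbers. Then (K1) and (K2) hold. Start from two clusters of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. For large $N$, the open condition $\Ma_1(T)<\frac34$ and the stronger closed condition $\Ma_1(T)\le\frac23$ both say that the two clusters have not merged. An LDP would force the probability of this event to have an exponential rate. But it equals $\exp(-\frac14NT\kappa(\lfloor N/2\rfloor)+o(N))$.

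We do not treat kernels that grow faster than $kl$, for which gelation can be instantaneous \cite{Rez13}. Nor do we treat clusters that carry types or positions.

\subsection{Related works}\label{s:lit}

At a fixed time, LDPs for component sizes of the sparse Erd\H{o}s--R\'enyi graph are due to O'Connell \cite{OCon98}, Puhalskii \cite{Puh05}, and Andreis, K\"onig and Patterson \cite{AKP21}. The last of these was extended to inhomogeneous graphs, again at a fixed time, in \cite{AKLP23}. For the convergence of Marcus--Lushnikov processes to the Flory equation, see \cite{Nor00,FL09}.

Sun \cite{Sun21} studied pathwise large deviations for $k$-nary particle systems, including non-gelling coagulation models. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP24} proved an LDP for the histories of a spatial coagulation process with monodisperse initial condition, under a conditioning that excludes large clusters. The closest work is that of Shi and Sun \cite{SS26}. For gelling kernels on general cluster spaces, they prove an upper bound for the empirical measure, and a lower bound at those paths that are unique solutions of suitably tilted Flory equations. They point out that this does not give a full LDP. For clusters described by an integer mass, Corollary \ref{c:Mi} gives the full LDP, and Theorem \ref{t:main} adds the giants, which neither of these two papers follows.

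Several of our tools come from earlier work. The splitting into three scales is that of \cite{AKP21}. The entropic cost of fluxes is familiar from finite reaction networks \cite{PR19}, where vanishing rates already make the lower bound delicate \cite{AAPR22}. Our upper bound follows the weak-convergence method \cite{DE97} and, like \cite{SS26}, records absorption by the gel on a compactified space. The small safety stock in our lower bound is a common device in queueing control. The main new step is the construction in Section \ref{s:lower}. It prescribes the mergers in advance and recycles all clusters lost in a truncation into a mesoscopic reservoir, from which the giants are fed.

\section{Preparations for the proof of the LDP}

\subsection{The path space}

Call an open subset of $\Omega$ \emph{basic} if it is given by open conditions at finitely many times.

\begin{lemma}\label{l:space}
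The space $\Omega$ is compact. On every path, the sums $\sum_{i\le j}\alpha_i$ are non-decreasing in time. Each $\omega\in\Omega$ has basic neighbourhoods $U_1\supset U_2\supset\cdots$ such that $\omega_n\in U_n$ for all $n$ implies $\omega_n(t)\to\omega(t)$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $\pi_n$ witnesses $\alpha^n\preceq\beta^n$, and that $\alpha^n\to\alpha$, $\beta^n\to\beta$. Since $\alpha_i^n\le\beta^n_{\pi_n(i)}\le1/\pi_n(i)$, the sequence $\pi_n(i)$ is bounded whenever $\alpha_i>0$. A diagonal argument and Fatou's lemma give $\alpha\preceq\beta$. Hence $\Omega$ is closed in the compact space $\mathcal Z^{[0,T]}$. The second claim holds because a witness maps $\{1,\dots,j\}$ to at most $j$ indices.

Let $D$ be a countable dense set of times containing $0$, $T$ and all discontinuities of the monotone functions $c^R$ and $\sum_{i\le j}\alpha_i$ of $\omega$. By monotonicity, convergence to $\omega$ on $D$ implies convergence at all times. This gives the last claim.
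\end{proof}

Since $c_\lambda$ and $c_\alpha$ are monotone too, they and all the $\lambda_k,\alpha_i$ are continuous at all but countably many times. We call these the \emph{continuity times} of $\omega$.

\subsection{The total jump rate}

The process leaves a configuration at rate $N\Gamma_N$, where
\[
\Gamma_N=\frac1{N^2}\sum_{i<j}K(S_i,S_j)\le C.
\]
Let $\Gamma_N^{>R}$ be the part of this sum in which both sizes exceed $R$. For nonnegative triples $(\lambda,\alpha,m)$ with $c_\lambda+c_\alpha+m\le1$, where $\alpha$ need not be ordered, put
\[
\Gamma(\lambda,\alpha,m)=\frac12\sum_{k,l}K(k,l)\lambda_k\lambda_l+(m+c_\alpha)\sum_kK_\infty(k)\lambda_k+G(\alpha,m).
\]
Along a path we have $\Gamma=\sum\bar J_{k,l}+\sum\bar A_{k,i}+G$.

\begin{lemma}\label{l:rate}
\begin{enumerate}
\item[(a)] $\Gamma$ has a bounded, continuous, non-decreasing modulus of continuity $\varpi$, with $\varpi(0)=0$, for the distance $\sum_kk|\lambda_k-\lambda_k'|+\sum_i|\alpha_i-\alpha_i'|+|m-m'|$.
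\item[(b)] If $x_N\to(\lambda,\alpha)$, then $\liminf_N\Gamma_N^{>R}(x_N)\ge G(\alpha,m)$ for every $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All terms are Lipschitz, except possibly the first sum in \eqref{e:G}. Let $d=\sum_i|\alpha_i-\alpha_i'|<1$. The indices with $|\alpha_i-\alpha_i'|>\sqrt d\,(\alpha_i\vee\alpha_i')$ carry mass at most $\sqrt d$ in either sequence. For the other indices, $\alpha_i$ and $\alpha_i'$ agree up to a factor $1-\sqrt d$. Now use that $r\mapsto h(\e^r)$ is bounded and uniformly continuous.

(b) Choose $R_N,B_N\to\infty$ so slowly that $R_NB_N\le\sqrt N$, that the clusters of size at most $R_N$ have mass $N(c_\lambda+o(1))$, and that
\begin{equation}\label{e:BN}
\sum_{i\le B_N}|S_i/N-\alpha_i|\to0 .
\end{equation}
The clusters of size above $R_N$ and rank above $B_N$ then have mass $N(m+o(1))$, and each has size at most $N/B_N$. By (K3), the pairs of such clusters contribute at least $\frac12h_*m^2-o(1)$, because the missing diagonal terms sum to at most $C/B_N$. For fixed $i$ with $\alpha_i>0$, the pairs consisting of such a cluster and the $i$-th cluster contribute $h(0)m\alpha_i+o(1)$. A fixed pair $i<j$ with $\alpha_j>0$ contributes $\alpha_i\alpha_jh(\alpha_i/\alpha_j)+o(1)$. Sum over $i,j\le B$ and let $B\to\infty$.
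\end{proof}

\subsection{Weights of histories}

A \emph{history} from a given configuration is a finite list of mergers together with their times $u_1<\dots<u_n$. The \emph{weight} $W$ is the measure on histories with density $\prod K(k,l)/N$ with respect to $\d u_1\cdots\d u_n$, with one factor for each merger. Weights multiply under concatenation, and a set $E$ of histories on $[0,t]$ has probability
\begin{equation}\label{e:weight}
\P(E)=\int_E\exp\Big(-N\int_0^t\Gamma_N\,\d u\Big)\d W .
\end{equation}
Since $n\le N$, a linear change of time in \eqref{e:weight} gives, for $\sigma\ge1$ and $U\subset\mathcal Z$,
\begin{equation}\label{e:time}
\sigma^{-N}\,\P(Z^N(\sigma t)\in U)\le\P(Z^N(t)\in U)\le\e^{(\sigma-1)CNt}\,\P(Z^N(\sigma t)\in U).
\end{equation}

The next lemma says that it is cheap to merge a small number of clusters, whatever their mass. Put $c_0=4^{-p}/(16C)$ and
\[
\mathfrak e(\nu,\tau)=\nu\Big(|\log(c_0\tau)|+(1+p)\log\frac\e\nu\Big),\qquad\mathfrak e(0,\tau)=0 .
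\]

\begin{lemma}\label{l:melt}
Fix a duration $\tau>0$.
\begin{enumerate}
\item[(a)] The histories that perform a given list of $O(N^{2/3})$ mergers have weight at least $\e^{-o(N)}$.
\item[(b)] Let $N\ge16$ and $\nu\le1$, and take a family of at most $\nu N$ clusters. Consider the histories in which only this family merges, each new cluster has size at most $4\sqrt N$, and the family ends with at most $\sqrt N$ members. They have weight at least $\e^{-N\mathfrak e(\nu,\tau)}$.
\end{enumerate}
\end{lemma}

We call the operation in (b) \emph{melting}.

\begin{proof}
(a) By (K1), a list of $n$ mergers has weight at least $(\tau C^{-1}N^{-p-1})^n/n!=\e^{-O(n\log N)}$.

(b) Let the family have $n$ members. We may assume that $n>n_0=\lfloor\sqrt N\rfloor$. When $j>n_0$ members are left, more than $j/2$ of them have size at most $2N/j$. Allow any two of these to merge. The new size is at most $4N/j\le4\sqrt N$. There are at least $j^2/16$ such pairs, so their total rate is at least $c_0\,j\,(j/N)^{1+p}$. Hence the weight is at least
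\[
\frac{(c_0\tau)^{n-n_0}}{(n-n_0)!}\prod_{j=n_0+1}^nj\Big(\frac jN\Big)^{1+p}\ge\e^{-n|\log(c_0\tau)|}\Big(\frac{n!}{N^n}\Big)^{1+p}\ge\e^{-N\mathfrak e(n/N,\tau)} .
\]
Finally, $\mathfrak e(\cdot,\tau)$ is increasing on $[0,1]$.
\end{proof}

\section{Proof of the LDP}\label{s:proof}

We deduce the theorem from two local statements.

\begin{prop}\label{p:upper}
Let $\omega\in\Omega$, let $U_n$ be as in Lemma \ref{l:space}, and suppose that
\[
a:=\lim_{n\to\infty}\liminf_{N\to\infty}-\frac1N\log\P(Z^N\in U_n)<\infty .
\]
Then $\omega(0)=z_0$, $m\ge0$, and $\omega$ has a flux of cost at most $a$.
\end{prop}

\begin{prop}\label{p:lower}
Let $\omega\in\Omega$ satisfy $m\ge0$ and have a flux $F$ of finite cost. Start the process from any $x_N\to\omega(0)$. Then, for every neighbourhood $U\subset\mathcal Z$ of $\omega(T)$,
\[
\liminf_{N\to\infty}\frac1N\log\P(Z^N(T)\in U)\ge-\mathcal C(\omega,F).
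\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
For the moment, read the minimum in $I$ as an infimum. Let $\omega(0)=z_0$, let $F$ be a flux of finite cost, and fix $0=s_0<s_1<\dots<s_n\le T$. Apply Proposition \ref{p:lower} on $[s_0,s_1]$, with neighbourhoods that shrink slowly as $N\to\infty$. There are only $\e^{o(N)}$ integer partitions of $N$. So there are vectors of cluster sizes, converging to $\omega(s_1)$, that are attained at time $s_1$ with probability at least $\exp(-N\mathcal C_1-o(N))$, where $\mathcal C_1$ is the cost of $F$ on $[s_0,s_1]$. Restart from them and iterate. By the Markov property, every basic neighbourhood of $\omega$ has probability at least $\exp(-N\mathcal C(\omega,F)-o(N))$. This is the lower bound. It implies $a\le I(\omega)$ in Proposition \ref{p:upper}, so the infimum is attained when it is finite.

Now let $I(\omega)>a'$. By Proposition \ref{p:upper}, $\omega$ has a basic neighbourhood $V$ with $\limsup\frac1N\log\P(Z^N\in V)<-a'$. Covering a closed set by finitely many such neighbourhoods gives the upper bound. The lower bound shows that $I>a'$ on $V$. Thus $I$ is lower semicontinuous, and it is good because $\Omega$ is compact.

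Finally, if $I(\omega)<\infty$, then each $c^R$ is continuous by \eqref{e:cont}. Monotone functions that are close to a continuous one on a fine grid are uniformly close to it. So the two topologies have the same neighbourhoods of $\omega$, and the assertions carry over to the finer one.
\end{proof}

\subsection{The upper bound}

We prove Proposition \ref{p:upper}. Choose $N_n\uparrow\infty$ such that $-\frac1{N_n}\log\P(Z^{N_n}\in U_n)\to a$. We write $N$ for $N_n$, and $\E_N$ for the expectation conditional on $\{Z^N\in U_n\}$. Along \emph{every} sequence of histories in these events, the configuration at time $t$ converges to $\omega(t)$ for all $t$. In particular $\omega(0)=z_0$ and $m\ge0$. Limits that hold along every such sequence hold uniformly, hence also under $\E_N$.

Let $\mathcal Y=\N\sqcup[0,1]$, with the compact topology obtained by identifying $l\in\N$ with $-1/l$. Put $y_N(l)=l\in\N$ if $l\le\sqrt N$, and $y_N(l)=l/N\in[0,1]$ otherwise. If a sequence of configurations converges to $(\lambda,\alpha)$, then
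\begin{equation}\label{e:V}
\frac1N\sum_iS_i\,\delta_{y_N(S_i)}\longrightarrow\sum_ll\lambda_l\,\delta_l+m\,\delta_0+\sum_i\alpha_i\,\delta_{\alpha_i}\qquad\text{weakly on }\mathcal Y .
\end{equation}
Indeed, the atoms away from $0$ converge, and both sides have mass one.

Let $\nu_k^N$ be the measure on $[0,T]\times\mathcal Y$ that gives mass $1/N$ to $(t,y_N(l))$ for every merger of sizes $k\le l$ at time $t$. Let $\rho_k^N$ be its compensator. By (K2), \eqref{e:V} and bounded convergence, along every sequence of histories as above $\rho_k^N$ converges weakly to
\[
\rho_k=\d t\,\Big(\sum_{l\ge k}\bar J_{k,l}(t)\,\delta_l+\bar A_{k,0}(t)\,\delta_0+\sum_{i\ge1}\bar A_{k,i}(t)\,\delta_{\alpha_i(t)}\Big).
\]
The measures $\nu_k^N$ have total mass at most one, summed over $k$. Passing to a subsequence, we may assume that $\E_N\nu_k^N\to\nu_k$ weakly for every $k$.

\begin{lemma}\label{l:ent}
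Each $\nu_k$ has a density $\chi_k$ with respect to $\rho_k$, and
\[
\sum_k\int H(\chi_k|1)\,\d\rho_k+\int_0^TG(\alpha,m)\,\d t\le a .
\]
\end{lemma}

\begin{proof}
Fix $R\in\N$, $B>0$ and continuous functions $f_1,\dots,f_R$ on $[0,T]\times\mathcal Y$, and put
\[
\Psi=\sum_{k\le R}\big[\langle f_k,\nu_k^N\rangle-\langle\e^{f_k}-1,\rho_k^N\rangle\big]-B\sum_{k>R}\langle1,\nu_k^N\rangle+(1-\e^{-B})\int_0^T\Gamma_N^{>R}\,\d t .
\]
Then $\e^{N\Psi}$ is the final value of an exponential martingale of mean one. Jensen's inequality gives $1\ge\P(Z^N\in U_n)\,\e^{N\E_N\Psi}$, so $\E_N\Psi\le a+o(1)$.

The quantity $\sum_i(S_i/R-1)_+$ lies in $[0,N/R]$ and never decreases. It increases by one when two clusters larger than $R$ merge. Hence $\sum_{k>R}\langle1,\nu_k^N\rangle\le1/R$. By Lemma \ref{l:rate}(b) and Fatou's lemma,
\[
\sum_{k\le R}\big[\langle f_k,\nu_k\rangle-\langle\e^{f_k}-1,\rho_k\rangle\big]-\frac BR+(1-\e^{-B})\int_0^TG\,\d t\le a .
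\]
By the variational formula for the entropy of finite measures, the supremum of the $k$-th bracket over $f_k$ is $\int H(\d\nu_k/\d\rho_k|1)\,\d\rho_k$ if $\nu_k\ll\rho_k$, and infinite otherwise. Let $R\to\infty$ and then $B\to\infty$.
\end{proof}

Define
\[
J_{k,l}=\chi_k(t,l)\bar J_{k,l},\qquad A_{k,0}=\chi_k(t,0)\bar A_{k,0},\qquad A_{k,i}=\chi_k(t,\alpha_i(t))\bar A_{k,i}\quad(i\ge1).
\]
Then $\int|F|\,\d t\le1$, and Lemma \ref{l:ent} says that $\mathcal C(\omega,F)\le a$. The next lemma therefore completes the proof of Proposition \ref{p:upper}.

\begin{lemma}
$F=(J,A)$ satisfies \eqref{e:cont} and \eqref{e:grow}.
\end{lemma}

\begin{proof}
For $N\ge k^2$ we have
\[
\Mi_k(t)-\Mi_k(0)=\sum_{l\le k/2}\nu_l^N([0,t]\times\{k-l\})-\sum_{l\le k}\nu_l^N([0,t]\times\{k\})-\nu_k^N([0,t]\times\mathcal Y).
\]
The points of $\N$ are isolated in $\mathcal Y$, and the $\nu_l$ do not charge fixed times. Applying $\E_N$ and letting $N\to\infty$ gives \eqref{e:cont}.

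Put $w_i=\sum_kkA_{k,i}$. For rational $0<r<r'$, fix a smooth non-decreasing $\psi$ that is $0$ on $[0,r]$, is $1$ on $[r',\infty)$, and has slope at least $1/(r'-r)$ on the middle third of $[r,r']$. The function $\phi(x)=x\psi(x)$ is superadditive, so no merger decreases $\sum_i\phi(S_i/N)$. For fixed $k$, a merger of sizes $k\le l$ increases this sum by $\frac kN(\phi'(y_N(l))+o(1))$, uniformly in $l$, where we set $\phi'=0$ on $\N\subset\mathcal Y$. Keep only the mergers with $k\le R$, apply $\E_N$, and let $N\to\infty$ and then $R\to\infty$. This gives
\[
\sum_j\phi(\alpha_j(t))-\sum_j\phi(\alpha_j(s))\ge\int_s^t\sum_j\phi'(\alpha_j)\,w_j\,\d u,\qquad s<t,
\]
where only the indices $j\le1/r$ contribute. Hence, at almost every time and for all $r,r'$ simultaneously,
\[
\sum_j\phi'(\alpha_j)\,\dot\alpha_j\ge\sum_j\phi'(\alpha_j)\,w_j .
\]
Fix such a time and an index $i$ with $\alpha_i>0$. Shrink $[r,r']$ to $\alpha_i$, keeping $\alpha_i$ in its middle third. Then $\phi'(\alpha_i)\to\infty$, while eventually $\phi'(\alpha_j)=\1_{\alpha_j>\alpha_i}$ for all $\alpha_j\ne\alpha_i$. Dividing by $\phi'(\alpha_i)$, we obtain
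\[
\sum_{j\colon\alpha_j=\alpha_i}\dot\alpha_j\ge\sum_{j\colon\alpha_j=\alpha_i}w_j .
\]
On $\{\alpha_j=\alpha_i\}$ we have $w_j=w_i$ by construction, and $\dot\alpha_j=\dot\alpha_i$ almost everywhere. This proves \eqref{e:grow} on $\{\alpha_i>0\}$. On $\{\alpha_i=0\}$ both of its sides vanish almost everywhere.
\end{proof}

\subsection{The lower bound}\label{s:lower}

We prove Proposition \ref{p:lower}. For $M\in\N$ put $\delta=T/M$ and $t_j=j\delta$. We call $[t_{j-1},t_j]$ the $j$-th \emph{step}.

\subsubsection*{All initial mass in giants}
Suppose first that $c_{\alpha(0)}=1$. Then $\lambda\equiv0$, $c_\alpha\equiv1$ and $m\equiv0$, so the cost is $\int G(\alpha,0)\,\d t$. Let $\pi_j$ witness $\alpha(t_{j-1})\preceq\alpha(t_j)$. As the total masses agree, all the defining inequalities are equalities. Take $B$ such that $\alpha_B(0)>0$ and $\zeta=\sum_{i>B}\alpha_i(0)$ is small, and label the $B$ largest clusters of $x_N$ by their ranks. In the last fraction $1/M$ of step $j$, replace each label $i$ by $\pi_j(i)$ and merge the clusters with equal labels. Make no other mergers. By Lemma \ref{l:melt}(a), these histories have weight at least $\e^{-o(N)}$.

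At time $t_j$ the labelled sizes, divided by $N$, are within $\zeta+o(1)$ of $\alpha(t_j)$ in $\ell^1$. The unlabelled clusters have mass $N(\zeta+o(1))$. So the final configuration lies in $U$ if $\zeta$ is small. By (K1), (K3) and Lemma \ref{l:rate}(a),
\[
\int_0^T\Gamma_N\,\d u\le\delta\sum_{j=1}^MG(\alpha(t_{j-1}),0)+T\Big(\varpi(\zeta)+C\zeta+\frac CM\Big)+o(1).
\]
The Riemann sum converges to the cost as $M\to\infty$, because $\alpha$ is $\ell^1$-continuous at its continuity times. Now \eqref{e:weight} proves the proposition in this case.

\subsubsection*{Parameters}
From now on let $c_{\alpha(0)}<1$. After a change on a null set of times, each component of $F$ vanishes wherever its unperturbed value does. Let $\mathcal S$ be the set of finite sums of elements of $\{k\colon\lambda_k(0)>0\}$. Induction on $k$ in \eqref{e:cont} shows that $\lambda_k\equiv0$ for $k\notin\mathcal S$.

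We choose parameters $\eta,\eps,M,R$ in this order. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ with these fixed, and they are uniform over all histories that we keep. Let $\eta\in(0,\frac14)$ and put
\[
q=1-\eta,\qquad b=\frac\eta2\big(1-c_{\alpha(0)}\big)>0.
\]
For $\eps\in(0,\eta)$ define
\[
n(t)=\#\{i\colon\alpha_i(t)>\eps\},\qquad g(t)=\sum_{i\le n(t)}\alpha_i(t),\qquad\mu(t)=1-c_{\lambda(t)}-g(t)\ge m(t).
\]
We take $\eps$ so small that $\iota:=c_{\alpha(0)}-g(0)\le b$, and put $\xi=\min(b/2,\eta\eps)$. Call a step $[s,t]$ \emph{regular} if
\[
n(s)=n(t),\qquad g(t)-g(s)\le\xi,\qquad c_{\lambda(s)}-c_{\lambda(t)}\le\xi .
\]

\begin{lemma}\label{l:reg}
At most $3/\eps+2/\xi$ steps are irregular. On a regular step $[s,t]$, the function $n$ is constant. Moreover, for $u\in[s,t]$ and $i\le n(s)$,
\[
\alpha_i(s)\ge q\,\alpha_i(u),\qquad\mu(u)\le\mu(s)+\frac b2,\qquad\alpha_i(t)\ge\alpha_i(s)+\int_s^t\sum_kkA_{k,i}\,\d u .
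\]
\end{lemma}

\begin{proof}
For $u\le v$, a witness of $\alpha(u)\preceq\alpha(v)$ maps $\{1,\dots,n(u)\}$ into $\{1,\dots,n(v)\}$. If it misses $d$ indices, then $g(v)-g(u)\ge d\eps$ and $n(v)-n(u)\le d$. So $g$ is non-decreasing, and the upward variation of $n$ is at most $1/\eps$. As $0\le n\le1/\eps$, its total variation is at most $3/\eps$. This bounds the number of irregular steps.

Within a regular step we have $d=0$, because $\xi<\eps$. So $n$ is non-increasing there, hence constant, and the witnesses are bijections of $\{1,\dots,n(s)\}$. Since the sequences are ordered, each $\alpha_i$ with $i\le n(s)$ is non-decreasing on $[s,t]$. Its increment is at most $\xi\le\eta\alpha_i(u)$ and at least $\int_s^t\dot\alpha_i$. Together with \eqref{e:grow}, this gives the first and third inequalities. The second is immediate.
\end{proof}

Fix a finitely supported probability measure $\sum_v\theta_v\delta_{r_v}$ that attains $h_*$ in \eqref{e:G} up to $\eta$. Take $B_N\to\infty$ with $B_N\le\sqrt N$ such that \eqref{e:BN} holds for $x_N$, and fix scales
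\[
N/B_N\ll L_0\ll L_1\ll\dots\ll L_M\ll N .
\]
For $k\le R$, put
\[
D_k=\sum_{l\le l',\ l+l'>R}J_{l,l'}\,(\1_{l=k}+\1_{l'=k}),\qquad\kappa_R=\int_0^T\sum_{l\le l',\ l+l'>R}J_{l,l'}\,\d u .
\]
Then $\kappa_R\to0$ as $R\to\infty$. We take $R>1/\eta$ so large that $2\kappa_R\le1$.

\subsubsection*{The construction}
We build histories of duration $(1+2\eta)T$. They start with a \emph{preparation} of length $\eta T$. For each step there follows a \emph{flow phase} of length $\delta$ and then a \emph{rebuilding phase} of length $\eta\delta$. After the preparation $(j=0)$ and after the $j$-th rebuilding, the configuration will be \emph{at checkpoint $j$}. This means that its clusters are divided into four classes.
\begin{itemize}
\item \emph{Stock.} For each $k\in\mathcal S$ with $k\le R$, there are $qN\lambda_k(t_j)+N^{2/3}+O(N^{3/5})$ clusters of size $k$.
\item \emph{Giants.} For each $i\le n(t_j)$, there is one cluster of size $N(q\alpha_i(t_j)+e_i+o(1))$. The $e_i\ge0$ do not depend on $N$, and they sum to $\eta g(0)$.
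\item \emph{Idle clusters.} They have total mass $N(\iota+o(1))$ and sizes at most $N(\eps+o(1))$.
\item \emph{Reservoir.} Each of these clusters has size $(r_v+o(1))L_j$ for some $v$. Those belonging to $v$ carry a fraction $\theta_v+o(1)$ of the mass of the reservoir.
\end{itemize}
By conservation of mass, the reservoir has mass $N(\mu_j+o(1))$, where
\begin{equation}\label{e:res}
\mu_j=1-qc^R(t_j)-qg(t_j)-\eta g(0)-\iota\ \ge\ q\mu(t_j)+\eta(1-g(0))-\iota\ \ge\ q\mu(t_j)+b .
\end{equation}
It has $O(\sqrt N)$ members. Any $O(\sqrt N)$ clusters with sizes $o(L_j)$ and total mass of order $N$ can be grouped greedily into a reservoir of this form. A remainder of mass $O(L_j)$ is left over, which we declare idle. We call this \emph{assembling}. By Lemma \ref{l:melt}(a) it has weight at least $\e^{-o(N)}$.

\begin{lemma}[Preparation]\label{l:prep}
There are histories of duration $\eta T$ from $x_N$ to checkpoint $0$ with total weight at least $\exp(-N\mathfrak e(2\eta,\eta T/3)-o(N))$.
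\end{lemma}

\begin{proof}
The $n(0)$ largest clusters are the giants, with $e_i=\eta\alpha_i(0)$. The other clusters of rank at most $B_N$ are idle. Put $\lfloor qN\lambda_k(0)\rfloor$ clusters of each size $k\le R$ into the stock. If $\lambda_k(0)>0$, this leaves a number of spare $k$-clusters of order $N$. In the first third of the time, use them to form $\lfloor N^{2/3}\rfloor$ further stock clusters of each size $k\in\mathcal S$, $k\le R$. This takes $O(N^{2/3})$ mergers.

At most $N(\eta+1/R+o(1))\le2\eta N$ clusters remain, each of size at most $N/B_N$. Melt them in the second third of the time, and assemble the reservoir in the last third. Lemma \ref{l:melt} gives the bound.
\end{proof}

Put $\widetilde H(x|y)=H(x|y)-y=x\log\frac xy-x$ and
\[
\mathcal H_R=\sum_{k\le l,\ k+l\le R}\widetilde H(J_{k,l}|\bar J_{k,l})+\sum_{k\le R,\ i\ge0}\widetilde H(A_{k,i}|\bar A_{k,i}).
\]
Since $|\widetilde H(x|y)|\le H(x|y)+y$, dominated convergence gives
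\begin{equation}\label{e:HR}
\lim_{R\to\infty}\int_0^T\big[\mathcal H_R+\Gamma(\lambda,\alpha,m)\big]\,\d u=\mathcal C(\omega,F).
\end{equation}
We index time in the $j$-th flow phase by $u\in[s,t]=[t_{j-1},t_j]$. Let $\mathcal A=\{1,\dots,n(s)\}$ if this step is regular, and $\mathcal A=\emptyset$ otherwise.

\begin{lemma}[Flow]\label{l:flow}
From any configuration at checkpoint $j-1$ there is a set of histories of duration $\delta$ whose weight $W$ satisfies
\[
-\frac1N\log W\le\int_s^t\Big[q\mathcal H_R+\Big(4|\log q|+\1_{\{\text{step }j\text{ is irregular}\}}\log\frac2b\Big)|F|\Big]\d u+o(1).
\]
Along these histories the idle clusters do not change, and the following hold for all $u\in[s,t]$.
\begin{enumerate}
\item[(i)] The stock has $qN\big(\lambda_k(u)+\int_s^uD_k\big)+N^{2/3}+O(N^{3/5})$ clusters of each size $k\in\mathcal S$, $k\le R$.
\item[(ii)] Giant $i$ has gained the mass $qN\int_s^u\sum_{k\le R}kA_{k,i}+o(N)$ if $i\in\mathcal A$, and is unchanged otherwise.
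\item[(iii)] All reservoir clusters have grown by the same bounded factor, up to $1+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_k^*$ and $\bar A_k^*$ be the sums of $A_{k,i}$ and $\bar A_{k,i}$ over all $i\ge0$ with $i\notin\mathcal A$. We use finitely many \emph{channels} $\sigma$, each with a pair of functions $(F_\sigma,\bar F_\sigma)$:
\begin{enumerate}
\item $(J_{k,l},\bar J_{k,l})$ for $k+l\le R$: two stock clusters of sizes $k,l$ merge and stay in the stock.
\item $(A_{k,i},\bar A_{k,i})$ for $k\le R$ and $i\in\mathcal A$: a stock cluster of size $k$ joins giant $i$.
\item $(A_k^*,\bar A_k^*)$ for $k\le R$: a stock cluster of size $k$ joins a reservoir cluster.
\end{enumerate}
On an auxiliary probability space, take independent Poisson processes on $[s,t]$ with intensities $qNF_\sigma(u)\,\d u$. Mark each point of the third kind independently with a reservoir cluster. A cluster is chosen with probability $S/S_{\rm res}$, where $S$ is its size and $S_{\rm res}$ is the mass of the reservoir, both at time $s$. We keep the histories whose mergers are given by the marked points of an outcome in the following event $\mathcal E$, with any choice of stock clusters of the required sizes.
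\begin{itemize}
\item The counting process of each channel stays within $N^{3/5}$ of its mean.
\item For each $k\le R$ and each reservoir cluster, the process that counts the corresponding marked points stays within $L_{j-1}^{3/5}$ of its mean.
\item The sum of $\log(F_\sigma/\bar F_\sigma)$ over all points is at most $qN\int_s^t\sum_\sigma F_\sigma\log(F_\sigma/\bar F_\sigma)\,\d u+o(N)$.
\end{itemize}
The event $\mathcal E$ has probability $1-o(1)$. For the first two conditions, note that a Poisson process of total mean $O(L)$ deviates from its mean by more than $L^{3/5}$ with probability at most $2\e^{-cL^{1/5}}$. By \eqref{e:res}, the processes in the second condition have means $O(L_{j-1})$. There are $O(\sqrt N)$ of them, and $L_{j-1}\ge\sqrt N$. The third condition is the weak law of large numbers. It applies because $F_\sigma|\log(F_\sigma/\bar F_\sigma)|\le H(F_\sigma|\bar F_\sigma)+F_\sigma+\bar F_\sigma$ is integrable.

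On $\mathcal E$, assertion (i) follows from \eqref{e:cont}, and (ii) and (iii) follow from the first two conditions. By (i), the stock always has at least $qN\lambda_k(u)+2$ clusters of each size $k\in\mathcal S$, $k\le R$. In particular, every prescribed merger can be carried out.

For a marked point at time $u$, let $Q$ be the total rate of the pairs of clusters that can carry it out, divided by the intensity of that marked point. It does not depend on which stock clusters were chosen earlier. Comparing the density of $W$ with that of the Poisson processes gives
\begin{equation}\label{e:poisson}
W=\exp\Big(qN\int_s^t\sum_\sigma F_\sigma\,\d u\Big)\;\E\Big[\1_{\mathcal E}\prod_{\rm points}Q\Big].
\end{equation}
We bound $Q$ from below for large $N$. By (K2), $K(k,l)\ge qK_\infty(k)l$ whenever $k\le R$ and $l$ is the size of a giant or of a reservoir cluster.

For the first kind, the rate is at least $q^2N\bar J_{k,l}$, so $Q\ge q\bar F_\sigma/F_\sigma$. For the second kind, giant $i$ has size at least $q^2N\alpha_i(s)\ge q^3N\alpha_i(u)$ by Lemma \ref{l:reg}. So the rate is at least $q^5N\bar A_{k,i}$, and $Q\ge q^4\bar F_\sigma/F_\sigma$. For the third kind, the rate is at least $q^2\lambda_kK_\infty(k)S$ and the intensity is $qNA_k^*S/S_{\rm res}$, so
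\[
Q\ge q\,\frac{K_\infty(k)\lambda_k(u)}{A_k^*(u)}\,\frac{S_{\rm res}}N .
\]
In a regular step we have $\bar A_k^*=K_\infty(k)\lambda_k\mu$, and $S_{\rm res}/N\ge q\mu(u)$ by \eqref{e:res} and Lemma \ref{l:reg}. In an irregular step we have $\bar A_k^*\le K_\infty(k)\lambda_k$ and $S_{\rm res}/N\ge b/2$.

Thus $Q\ge q^4\bar F_\sigma/F_\sigma$ in all cases, with an additional factor $b/2$ in irregular steps. Insert this into \eqref{e:poisson} and use the first and third conditions of $\mathcal E$. This gives the claimed bound with $\sum_\sigma\widetilde H(F_\sigma|\bar F_\sigma)$ in place of $\mathcal H_R$. By the log-sum inequality, $\sum_\sigma\widetilde H(F_\sigma|\bar F_\sigma)\le\mathcal H_R$.
\end{proof}

\begin{lemma}[Rebuilding]\label{l:rebuild}
From the end of any history in Lemma \ref{l:flow}, there are histories of duration $\eta\delta$ to checkpoint $j$ with total weight at least $\exp(-N\mathfrak e(2\kappa_R,\eta\delta/2)-o(N))$.
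\end{lemma}

\begin{proof}
Remove $\lfloor qN\int_s^tD_k\rfloor$ clusters of each size $k\le R$ from the stock. By (i), the stock then has the required form. At most $2\kappa_RN$ clusters have been removed, and we melt them in the first half of the time. Together with the reservoir, they now form a \emph{pool} of $O(\sqrt N)$ clusters of sizes $O(L_{j-1})$.

If the step is regular, let $\pi$ be the identity. Otherwise let $\pi$ be a witness of $\alpha(s)\preceq\alpha(t)$. For $i'\le n(t)$, the number
\[
d_{i'}=\alpha_{i'}(t)-\sum_{i\le n(s)\colon\pi(i)=i'}\Big[\alpha_i(s)+\1_{i\in\mathcal A}\int_s^t\sum_{k\le R}kA_{k,i}\,\d u\Big]
\]
is nonnegative, by Lemma \ref{l:reg} in the first case and by the choice of $\pi$ in the second. Form the new giant $i'$ from the old giants $i$ with $\pi(i)=i'$ and from pool clusters of total mass $qNd_{i'}+o(N)$. By (ii) it has the required size, with $e_{i'}$ replaced by $\sum_{\pi(i)=i'}e_i$. The pool suffices for this, because by conservation of mass it exceeds the total demand by $N(\mu_j+o(1))$, and $\mu_j\ge b$. Assemble the new reservoir from what is left. These operations take $O(\sqrt N)$ mergers, which we perform in the second half of the time.
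\end{proof}

It remains to control the exponential factor in \eqref{e:weight}. For $u\in(s,t]=(t_{j-1},t_j]$ put
\[
d(u)=1-q\Big[c^R(u)+\sum_{i\le n(s)}\alpha_i(s)\wedge\alpha_i(u)+m(s)\wedge m(u)\Big].
\]

\begin{lemma}[Total rate]\label{l:total}
At time $u$ of a flow phase,
\[
\Gamma_N\le\Gamma(\lambda(u),\alpha(u),m(u))+\varpi(2d(u))+(C+1)\eta+o(1).
\]
Moreover,
\[
\limsup_{\eps\downarrow0}\limsup_{M\to\infty}\limsup_{R\to\infty}\int_0^T\varpi(2d(u))\,\d u\le T\varpi(2\eta).
\]
\end{lemma}

\begin{proof}
Let $\lambda'$, $\alpha'$ and $m'$ be the numbers of stock clusters, the sizes of the giants and the mass of the reservoir, all divided by $N$. The stock clusters have bounded size and the giants have size of order $N$. The reservoir clusters have size of order $L_{j-1}$, and by (iii) their relative sizes still follow the chosen profile $(\theta_v,r_v)$. So by (K2) and (K3), the pairs without an idle member contribute at most $\Gamma(\lambda',\alpha',m')+\eta+o(1)$ to $\Gamma_N$. The other pairs contribute at most $C\iota+o(1)\le C\eta+o(1)$.

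The triples $(\lambda',\alpha',m')$ and $(\lambda(u),\alpha(u),m(u))$ have total mass at most one. Up to $o(1)$, both dominate the triple with entries
\[
q\lambda_k(u)\1_{k\le R},\qquad q\big(\alpha_i(s)\wedge\alpha_i(u)\big)\1_{i\le n(s)},\qquad q\big(m(s)\wedge m(u)\big),
\]
whose total mass is $1-d(u)$. So their distance is at most $2d(u)+o(1)$, and Lemma \ref{l:rate}(a) gives the first claim.

If $u$ is a continuity time, then
\[
\limsup_{M\to\infty}\lim_{R\to\infty}d(u)\le1-q\big[c_{\lambda(u)}+g(u)+m(u)\big],
\]
and the right-hand side tends to $\eta$ as $\eps\downarrow0$. Fatou's lemma gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Concatenate the histories of Lemmas \ref{l:prep}, \ref{l:flow} and \ref{l:rebuild}. At checkpoint $M$ we have $|\Mi_k-\lambda_k(T)|\le2\eta+o(1)$ for $k\le R$, and $|\Ma_i-\alpha_i(T)|\le\eta+o(1)$ for all $i$. So the final configuration lies in $U$ if $\eta$ is small and $R$ and $N$ are large. Outside the flow phases, that is, for a total time $2\eta T$, we use $\Gamma_N\le C$. Let $\mathcal B$ be the union of the irregular steps. By \eqref{e:weight}, \eqref{e:time} and Lemma \ref{l:total},
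\begin{align*}
\limsup_{N\to\infty}-\frac1N\log\P(Z^N(T)\in U)
&\le\int_0^T\big[q\mathcal H_R+\Gamma(\lambda,\alpha,m)\big]\d u+\int_0^T\varpi(2d(u))\,\d u\\
&\quad+M\mathfrak e\Big(2\kappa_R,\frac{\eta\delta}2\Big)+\log\frac2b\int_{\mathcal B}|F|\,\d u+\mathfrak e\Big(2\eta,\frac{\eta T}3\Big)\\
&\quad+4|\log q|\int_0^T|F|\,\d u+(3C+1)\eta T+\log(1+2\eta).
\end{align*}
Let $R\to\infty$, which removes the term with $\kappa_R$. Then let $M\to\infty$, which removes the integral over $\mathcal B$ by Lemma \ref{l:reg}. Finally let $\eps\downarrow0$ and then $\eta\downarrow0$. By \eqref{e:HR} and Lemma \ref{l:total}, the right-hand side tends to $\mathcal C(\omega,F)$.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:ER}]
There are $kl$ missing edges between components of sizes $k$ and $l$. So the components form the Marcus--Lushnikov process with $K(k,l)=kl$, for which $h\equiv h_*=1$. Started from the empty graph, the process at time $-N\log(1-t_N/N)$ is $\mathcal G(N,t_N/N)$. This time tends to $T$, and by \eqref{e:time} replacing it with $T$ changes all probabilities by factors $\e^{o(N)}$. The evaluation at time $T$ is continuous on $\Omega$, so the contraction principle \cite[Theorem 4.2.1]{DZ10} applies.
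\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Mi}]
The proof of Proposition \ref{p:upper} uses (K3) only through Lemma \ref{l:rate}(b). Without (K3), it remains valid with $G$ replaced by $0$. Put $A_k=\sum_iA_{k,i}$. The log-sum inequality then gives $a\ge\mathcal I_\Mi(\lambda)$ at every $(\lambda,\alpha)\in\Omega$. Suppose that $\mathcal I_\Mi(\lambda)>a'$. Finitely many basic sets, each with probability decaying faster than $\e^{-Na'}$, cover the compact set of paths with first component $\lambda$. Since $\Omega$ is compact, they cover all paths whose first component lies in some neighbourhood of $\lambda$. This is the local upper bound for $\Mi$.

The proof of Proposition \ref{p:lower} uses (K3) only to bound $K(k,l)/(kl)$ from above for two large clusters. By (K1), it remains valid with $h\equiv C$. Given $\lambda$ and $(J_{k,l},A_k)$ of finite cost, put
\[
\alpha(0)=\alpha^0,\qquad\alpha(t)=(1-c_{\lambda(t)},0,0,\dots)\quad\text{for }t>0.
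\]
Let $A_{k,1}=A_k$, and let all other $A_{k,i}$ vanish. By \eqref{e:cont},
\[
c^R(s)-c^R(t)\ge\int_s^t\sum_{k\le R}kA_k\,\d u,\qquad s\le t .
\]
Hence $(\lambda,\alpha)\in\Omega$, and letting $R\to\infty$ shows that \eqref{e:grow} holds. For $t>0$ we have $m=0$ and $G=0$, whatever $h$ is. So this flux has the cost that appears in $\mathcal I_\Mi$, and we obtain the local lower bound. The LDP follows from the two local bounds as in the proof of Theorem \ref{t:main}.

Equation \eqref{e:flory} is \eqref{e:cont} with the unperturbed fluxes, so its solutions have rate zero. Conversely, let $\mathcal I_\Mi(\lambda)=0$, and take fluxes whose costs tend to zero. Since $H(x|y)\ge(\sqrt x-\sqrt y)^2$, the Cauchy--Schwarz inequality shows that they converge to the unperturbed fluxes in $L^1$, summed over all indices. Passing to the limit in \eqref{e:cont} gives \eqref{e:flory}.
\end{proof}

\end{document}
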